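\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Gamm}{\mathrm{Gamma}^{-1}}
\newcommand{\ttt}{\tilde t}
\newcommand{\tbeta}{\tilde\beta}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\cs}{\mathsf{s}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Zf}{Z^{\mathrm{full}}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Wr}{Wr}
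\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Stationary half-space log-gamma polymer in all phases]{Exact laws and sharp tails of the stationary half-space log-gamma polymer in all phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the half-space log-gamma polymer started from its two-parameter family of stationary measures. We give exact formulas for the law of the diagonal partition function on the whole phase diagram, including the Maximal current phase. Under the critical scaling we express the limit laws through Painlev\'e II, and we prove the conjectures of Zeng and Zhang that they are the limit laws of stationary last passage percolation. The tails of the scaled stationary free energy are shown to be $\exp(-(\frac1{24}+o(1))x^3)$ and $\exp(-(\frac23+o(1))x^{3/2})$ throughout the window $1\ll x\ll N^{2/3}$. The proofs rest on a sign-change symmetry in the parameters, and on an identity in law between a sum of two independent half-space partition functions and a full-space one.
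\end{abstract}

\maketitle

\section{Introduction}

The log-gamma polymer of Sepp\"al\"ainen \cite{Sep} is a positive temperature lattice model in the KPZ class whose law can be computed through geometric RSK and Whittaker functions \cite{COSZ}. Its half-space version has a similar structure \cite{OSZ,BBC,BW}, and Imamura, Mucciconi and Sasamoto \cite{IMS} wrote the Laplace transform of its diagonal partition function as a Fredholm Pfaffian.

Barraquand and Corwin \cite{BC} constructed a two-parameter family of stationary measures for the half-space model. At zero temperature, that is, for last passage percolation (LPP), the stationary fluctuations were found by Betea, Ferrari and Occelli \cite{BFO} in the product case, and by Zeng \cite{Zeng} and Occelli and Zeng \cite{OZ} in general. For the half-space KPZ equation there are replica computations \cite{BKLD1,BKLD2}.

The stationary polymer itself was studied by Zeng and Zhang \cite{ZZ}. They obtained exact formulas in the High and Low density phases when the drift parameter satisfies $1/N<t<1/2$. They wrote the critical limits as inverse Fourier transforms of combinations of Fredholm Pfaffians, and they bounded both tails by $Ce^{-cx}$. They left open the Maximal current phase, the identification of the limits with those of LPP, and the expected tail bounds $e^{-cx^3}$ and $e^{-cx^{3/2}}$. This paper settles these three problems, finds the constants in the tails, and removes the restrictions on $t$.

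\subsection{The model and its stationary initial conditions}
Fix $\alpha>0$ and $\beta>-\alpha$. Take independent weights $w_{i,j}\sim\Gamm(2\alpha)$ for $i>j\ge2$ and $w_{i,i}\sim\Gamm(\alpha+\beta)$ for $i\geq 2$. Given the initial condition $(Z(i,1))_{i\geq1}$, set
\begin{equation}\label{eq:rec}
Z(i,j)=w_{i,j}\big(Z(i-1,j)+Z(i,j-1)\big)\quad(i>j\ge2),\qquad Z(i,i)=w_{i,i}Z(i,i-1).
\end{equation}
For $0\le t<\alpha$ and $\beta\ge-t$ let
\[
\mathcal T_{\beta,t}(x)=R_2(x)+\frac1\omega\sum_{\ell=1}^xR_1(\ell)\frac{R_2(x)}{R_2(\ell-1)},\qquad x=0,1,2,\dots.
\]
Here $R_1,R_2$ are multiplicative random walks started at $1$ with steps $\Gamm(\alpha-t)$ and $\Gamm(\alpha+t)$, $\omega\sim\Gamm(\beta+t)$, and the three are independent. If $\beta=-t$ then $1/\omega=0$. By \cite[Theorem 1.8]{BC}, if $Z(j+\cdot,j)/Z(j,j)$ has the law of $\mathcal T_{\beta,t}$ for $j=1$, then it has this law for all $j$.

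\subsection*{Phase diagram}
The stationary measures of the \emph{Low density} phase are the product measures, $\beta=-t<0$. The \emph{High density} phase is $t>0$, $\beta>-t$. The \emph{Maximal current} phase is $t=0$, $\beta\ge0$.

\begin{define}
Let $\cZ^t_N$ be $Z(N+1,N+1)$ when $\beta=-t$ and $Z(1+\cdot,1)=\mathcal T_{-t,t}$. For $\beta>-t$, let $\cZ_N^{t,\beta}$ be $Z(N+1,N+1)$ when $Z(1+\cdot,1)=\omega\,\mathcal T_{\beta,t}$.
\end{define}

These are the partition functions of \cite{ZZ}, indexed by the number of time steps. The factor $\omega$ is called the random shift.

\subsection{Main results}

\subsubsection{Exact formulas}
For $\nu=(\nu_1,\dots,\nu_m)\in\R^m$ and $y>0$ put
\[
\K_\nu(y)=\int_{(0,\infty)^m}e^{-yw_1\cdots w_m}\prod_{j=1}^mw_j^{-\nu_j-1}e^{-1/w_j}\,dw_j .
\]
Then $\K_0(y)=2K_0(2\sqrt y)$ and $\K_{(\beta-t,0)}/\Gamma(\beta-t)$ are the test functions of \cite{ZZ}. The Mellin transform of $\K_\nu$ is a product of Gamma functions, so the following expectations determine the laws. The function $E$ and the series $\sT_0,\sT_1,\mathsf M$ are given in Definition \ref{def:series}.

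\begin{thm}[All phases]\label{thm:exact}
Let $N\ge2$, $\tau\in\R$, $0\le t<\alpha$ and $\beta>-t$. Then
\[
\E\big[\K_0(e^{-\tau}\cZ_N^t)\big]=
\begin{cases}
\Gamma(2t)E(-t)\,\sT_1[t,t],&t>0,\\
\mathsf M(\alpha^N),&t=0,
\end{cases}
\]
\[
\E\big[\K_{(\beta-t,0)}(e^{-\tau}\cZ_N^{t,\beta})\big]=
\begin{cases}
\Gamma(2t)\Gamma(t+\beta)E(-t)\,\sT_1[t,t,\beta],&t>0,\ \beta>0,\\[2pt]
\Gamma(2t)\Gamma(t)E(-t)\,(\sT_0+\sT_1)[t,t,0],&t>0,\ \beta=0,\\[2pt]
\dfrac{\Gamma(2t)\Gamma(t-\beta)^2}{\Gamma(t+\beta)}E(-t)E(\beta)\,\sT_0[t,t,-\beta],&t>0,\ \beta<0,\\[8pt]
\Gamma(\beta)\,\mathsf M(\beta,\alpha^N),&t=0.
\end{cases}
\]
\end{thm}

\subsubsection{Critical scaling}
Let $\psi=\Gamma'/\Gamma$. Fix $\ttt\ge0$ and $\tbeta>-\ttt$, and set
\begin{equation}\label{eq:scaling}
\sigma=-\psi''(\alpha),\qquad\rho=(\sigma N)^{-1/3},\qquad t=\rho\ttt,\qquad\beta=\rho\tbeta,
\end{equation}
\[
X_N^t=\rho\big(\log\cZ_N^t+2N\psi(\alpha)\big),\qquad X_N^{t,\beta}=\rho\big(\log\cZ_N^{t,\beta}+2N\psi(\alpha)\big).
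\]
The Painlev\'e II functions $D_\pm,\cc_a,\cs_a$ and the Wronskians $\G_k$ are given in Definition \ref{def:pii}.

\begin{thm}[Limit laws]\label{thm:limit}
As $N\to\infty$, $X_N^t$ and $X_N^{t,\beta}$ converge in law. The limiting distribution functions are
\begin{align}
F_{\ttt}(s)&=\partial_s\G_2(-\ttt,\ttt;s)=\partial_s\Big(D_+(s)\int_{-\infty}^s\cc_{\ttt}(r)^2\,dr-D_-(s)\int_{-\infty}^s\cs_{\ttt}(r)^2\,dr\Big),\label{eq:Ft}\\
F_{\ttt,\tbeta}(s)&=(\tbeta+\ttt)\,\partial_s(\partial_s+\tbeta-\ttt)\,\G_3(\tbeta,-\ttt,\ttt;s).\label{eq:Ftb}
\end{align}
\end{thm}

\begin{thm}[Sharp tails]\label{thm:tails}
If $x=x_N\to\infty$ and $x=o(N^{2/3})$, then
\begin{align}
\log\Pb(X_N^t\le-x)&\sim-\frac{x^3}{24},&\log\Pb(X_N^{t,\beta}\le-x)&\sim-\frac{x^3}{24},\label{eq:lower}\\
\log\Pb(X_N^t\ge x)&\sim-\frac23x^{3/2},&\log\Pb(X_N^{t,\beta}\ge x)&\sim-(\tbeta+\ttt)x.\label{eq:upper}
\end{align}
Moreover there are $C,c,N_0>0$ such that for all $N\ge N_0$ and all $x>0$,
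\begin{equation}\label{eq:allx}
\Pb(X_N^t\le-x)+\Pb(X_N^{t,\beta}\le-x)\le Ce^{-cx^3},\qquad\Pb(X_N^t\ge x)\le Ce^{-c\min\{x^{3/2},\,xN^{1/3}\}}.
\end{equation}
\end{thm}

The expected bound $e^{-cx^{3/2}}$ is therefore false for $X_N^{t,\beta}$. The next proposition shows that the random shift is the only cause.

\begin{prop}\label{prop:shift}
For $N\ge1$, $0\le t<\alpha$ and $\beta>-t$, the variable $\cZ_N^{t,\beta}/\omega$ has the law of $\cZ_N^t$.
\end{prop}

So every statement above about $\cZ_N^t$ holds for the polymer started from $\mathcal T_{\beta,t}$ itself, and no scaling of $\beta$ is needed. In particular the limit law is $F_0$ in the whole Maximal current phase.

\subsection{Connection to existing distributions}
Let $\widetilde F^{HD},\widetilde F^{MC},\widetilde F^{LD}$ be the limit laws of stationary geometric LPP from \cite[Theorem 1.6]{Zeng}. Let $F^{(\delta,0)}_{0,\mathrm{half}}$ be the limit law on the diagonal of product stationary exponential LPP from \cite[Theorem 2.7]{BFO}. Conjectures 1.16--1.18 of \cite{ZZ} assert that the limit laws of the polymer coincide with these in the High and Low density phases. We prove them in the following form.

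\begin{thm}\label{thm:match}
For $\delta\in\R$ we have $\widetilde F_\delta^{LD}=F^{(\delta,0)}_{0,\mathrm{half}}=F_{|\delta|}$. For $\ttt>0$ and $-\ttt<\tbeta\ne\ttt$ we have $\widetilde F^{HD}_{-\tbeta,-\ttt}=F_{\ttt,\tbeta}$. For $\tbeta>0$ we have $\widetilde F^{MC}_{-\tbeta,0}=F_{0,\tbeta}$.
\end{thm}

In the Low density phase, the polymer and LPP formulas were already matched in \cite{OZ} after degeneration to exponential LPP. For $\ttt=0$, a Painlev\'e formula for the law \eqref{eq:Ft} was predicted in \cite{BKLD1}. The function $\G_1$ is the crossover law of Baik and Rains \cite{BR2}, and $\G_k$ is a half-space counterpart of Baik's formula for spiked complex ensembles \cite{Baik}.

\subsection{Method}
Stationarity forces one or two parameters of the Pfaffian of \cite{IMS} to be negative. In \cite{ZZ} this is handled by extracting the offending poles from the kernel. We expand the Pfaffian as a sum over an even number of variables and show that changing the sign of a parameter exchanges it with the sum over an odd number (Theorem \ref{thm:sign}). Negative parameters can thus be replaced by their absolute values. This is the positive temperature form of the Weyl group symmetry in Okada's bounded Littlewood identity \cite{Okada}. Degenerate values such as $t=0$ are reached in the asymptotics by the maximum principle, and a differential identity for $\K_\nu$ replaces Fourier inversion.

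The lower tail rests on Theorem \ref{thm:double}: for suitable parameters, a sum of two independent half-space partition functions has the law of four times a full-space one. Its zero temperature analogue is the superposition identity of Forrester and Rains \cite{FR}. The constant $1/24$ then arises as half of the full-space constant $1/12$. The full-space bound of \cite{BSS} used in \cite{ZZ} has exponent $3/2$, which is too weak here (see also \cite{CM}, and \cite{DZ} for tails of half-space LPP). We prove the estimate we need in Section \ref{sec:full}, by an argument modelled on the Borodin--Okounkov identity \cite{BO} and on Coulomb gas bounds for Toeplitz determinants \cite{Joh}.

We do not treat points off the diagonal, and we do not determine the tail constants when $x$ is of order $N^{2/3}$.

\subsection{Organization of the paper}
Sections \ref{sec:def}--\ref{sec:pf} introduce the functions, the inhomogeneous model and its Pfaffian structure, and prove Proposition \ref{prop:shift}. Section \ref{sec:cont} proves Theorem \ref{thm:exact}, and Section \ref{sec:asym} proves Theorems \ref{thm:limit} and \ref{thm:match}. Sections \ref{sec:lower} and \ref{sec:upper} prove Theorem \ref{thm:tails}.

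\section{Basic notations and definition of functions}\label{sec:def}

We write $u=e^{-\tau}$ and $\tau_s=-2N\psi(\alpha)+s/\rho$. In a list of parameters, $\alpha^N$ stands for $N$ copies of $\alpha$. Contours are oriented upwards. Constants $C,c$ do not depend on $N$ or $x$. We write $\Wr$ for the Wronskian in $s$, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\begin{define}\label{def:series}
For a list $B$ put $G_B(z)=\prod_{b\in B}\Gamma(b-z)/\Gamma(b+z)$, and let $E(z)=e^{-\tau z}G_{\alpha^N}(z)$. Put
\[
S(z,w)=\frac{\sin\pi(z-w)}{\sin\pi(z+w)},\qquad S'(z,w)=\frac{z-w}{z+w},\qquad\Delta=SS'=\frac{\Gamma(z+w)\Gamma(-z-w)}{\Gamma(z-w)\Gamma(w-z)}.
\]
For a complex measure $\mu$ and $\epsilon\in\{0,1\}$ put
\[
\sT_\epsilon(\mu)=\sum_{m\ge0,\ m\equiv\epsilon\ (2)}\frac1{m!}\int\prod_{i<j}\Delta(z_i,z_j)\prod_{i=1}^m\mu(dz_i),\qquad\sT=\sT_0+\sT_1 .
\]
For $0<d\le\frac13$ let $\mathcal C_d$ be the broken line through $\frac13-\I\infty,\ \frac13-\I,\ d,\ \frac13+\I,\ \frac13+\I\infty$. For a list $B$ of at least four nonnegative numbers let
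\begin{equation}\label{eq:mu}
\mu_B(dz)=u^z\,\Gamma(2z)\,G_B(z)\,\frac{dz}{2\pi\I}\quad\text{on }\mathcal C_d,
\end{equation}
where $d$ is smaller than every positive entry of $B$. We write $\sT_\epsilon[b]=\sT_\epsilon(\mu_{(b,\alpha^N)})$. Finally, for a list $B$ of positive numbers,
\[
\mathsf M(B)=\sum_{m\ge0}\frac1{m!}\int\Big(\tau+2\psi(1)+2\sum_{b\in B}\psi(b)+2\sum_{i=1}^m\big(\psi(-z_i)-\psi(z_i)\big)\Big)\prod_{i<j}\Delta(z_i,z_j)\prod_{i=1}^m\mu_{(0,0,B)}(dz_i).
\]
\end{define}

These series converge absolutely by \eqref{eq:had} below, and they do not depend on $d$.

\begin{define}\label{def:pii}
Let $\qq$ be the Hastings--McLeod solution of $\qq''=s\qq+2\qq^3$, with $\qq\sim\mathrm{Ai}$ at $+\infty$. Put
\[
D_\pm(s)=\exp\Big(-\frac12\int_s^\infty\big((r-s)\qq(r)^2\mp\qq(r)\big)dr\Big),\qquad\vartheta_a(s)=\frac{as}2-\frac{a^3}6\quad(a\in\CC).
\]
Let $\cc_a,\cs_a$ be the solutions of
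\[
\cc_a''=\big(\qq^2+\qq'+a^2/4\big)\cc_a,\qquad\cs_a''=\big(\qq^2-\qq'+a^2/4\big)\cs_a
\]
for which $\cc_a-\cosh\vartheta_a$ and $\cs_a-\sinh\vartheta_a$ decay faster than every exponential as $s\to+\infty$. For $k\geq0$ and $a\in\CC^k$ put
\[
\G_k(a;s)=2^{k-1+\binom k2}\,e^{-\sum_p\vartheta_{a_p}}\,\frac{D_+\Wr(\cc_{a_1},\dots,\cc_{a_k})+D_-\Wr(\cs_{a_1},\dots,\cs_{a_k})}{\prod_{p<q}(a_q^2-a_p^2)}.
\]
\end{define}

Since $\qq^2\pm\qq'$ decays faster than every exponential, Volterra iteration shows that $\cc_a$ and $\cs_a$ exist, are unique and are entire in $a$. They are respectively even and odd in $a$. Hence both Wronskians vanish when $a_p=\pm a_q$, and $\G_k$ is entire in $a$. By \cite{TW,FS},
\begin{equation}\label{eq:FS}
D_\pm(s)=\det\big(1\pm\mathrm{Ai}(s+X+Y)\big)_{L^2(0,\infty)}.
\end{equation}
We have $\cs_0=0$ and $\cc_0=\exp(-\int_s^\infty\qq)$. So $\G_1(0;\cdot)=D_-$ is the GOE Tracy--Widom law, and $\G_0=\frac12(D_++D_-)$ is the GSE law.

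\section{Inhomogeneous and stationary half-space models}\label{sec:models}

Let $A=(A_0,\dots,A_n)$. On $\{1\le j\le i\le n\}$ take independent weights $w_{i,j}\sim\Gamm(\theta_{i,j})$, where $\theta_{i,j}=A_i+A_j$ for $i>j$ and $\theta_{i,i}=A_0+A_i$. Let $Z(i,j)$ be the sum, over up-right paths in this triangle from $(1,1)$ to $(i,j)$, of the product of the weights, and let $Z_A=Z(n,n)$. We use two standard facts. The law of $Z_A$ is symmetric in $A_0,\dots,A_n$ (\cite{BBC}; see \cite[Lemma 4.2]{ZZ}). Lowering shape parameters makes a partition function stochastically larger.

Let $A=(a,\alpha^N)$ with $a=(a_1,\dots,a_k)$ and $k\le3$. For $k\geq1$, let $\widehat Z_a$ be $Z_A$ with the first $k-1$ of the weights $w_{1,1},w_{2,1}$ replaced by $1$. These weights lie on every path, and their shape parameters are $\nu_j=a_j+a_{j+1}$, $1\le j<k$. The variable $\widehat Z_a$ is defined when all $a_p>-\alpha$ and, if $k=3$, $a_1+a_3>0$. We call such $a$ \emph{admissible}. Summing over the first row, or the first two rows, gives
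\[
\cZ_N^t\overset{(d)}=\widehat Z_{(-t,t)},\qquad(\cZ_N^{t,\beta},\omega)\overset{(d)}=(\widehat Z_{(\beta,-t,t)},w_{2,2}).
\]

\subsection{Unnormalized Laplace transforms}
Put
\[
I_A(u)=\int e^{-uZ_A(w)}\prod_vw_v^{-\theta_v-1}e^{-1/w_v}\,dw_v,\qquad\Theta_a(\tau)=\frac{I_{(a,\alpha^N)}(e^{-\tau})}{\Gamma(2\alpha)^{\binom N2}\prod_p\Gamma(\alpha+a_p)^N}.
\]
Every site lies on a path, so $M=uZ_A+\sum_v1/w_v$ satisfies $1/M\le w_v\le M^{2n-1}/u$. Hence $I_A$ is entire in $A$ and $\Theta_a$ is entire in $a$. If all $\theta_v>0$, then $I_A(u)=\prod_{i<j}\Gamma(A_i+A_j)\,\E e^{-uZ_A}$. For admissible $a$,
\begin{equation}\label{eq:Q}
Q_a(\tau):=\E\,\K_\nu(e^{-\tau}\widehat Z_a)=\begin{cases}\Theta_a(\tau),&k=1,2,\\ \Theta_a(\tau)/\Gamma(a_1+a_3),&k=3.\end{cases}
\end{equation}

\begin{lemma}\label{lem:deconv}
Let $a$ be admissible with all $\nu_j>-1$. Let $\zeta$ be the sum of a standard Gumbel variable and the logarithms of $\Gamm(1+\nu_j)$ variables, $1\le j<k$, independent of each other and of $\widehat Z_a$. Then
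\[
\prod_j(\partial_\tau+\nu_j)\,Q_a(\tau)=\prod_j\Gamma(1+\nu_j)\cdot\Pb(\log\widehat Z_a+\zeta\le\tau).
\]
\end{lemma}

\begin{proof}
On $\exp(-e^{-\tau}yw_1\cdots w_{k-1})$ the operator $\partial_\tau$ acts as $-w_j\partial_{w_j}$. Integrating by parts gives $(\partial_\tau+\nu_j)\K_\nu(e^{-\tau}y)=\K_{\nu+e_j}(e^{-\tau}y)$. We may differentiate under the expectation, because each $\K_\nu(y)$ is at most a constant times a negative power of $y$, and $\widehat Z_a$ has all negative moments. The right side of the lemma is $\E\,\K_{\nu+(1,\dots,1)}(e^{-\tau}\widehat Z_a)$.
\end{proof}

\subsection{Removing the random shift}
We use the half-space Whittaker process \cite{OSZ,COSZ}; see also \cite{BBC,BW}. For $\xi,\xi'\in\R^N$ write $|\xi|=\sum_i\xi_i$ and
\[
\mathsf b_x(\xi)=\exp\Big(x\sum_i(-1)^{i}\xi_i-e^{-\xi_N}\Big),\qquad\mathsf Q_y(\xi,\xi')=\exp\Big(y|\xi|-y|\xi'|-\sum_{i\le N}e^{\xi_i-\xi_i'}-\sum_{i<N}e^{\xi'_{i+1}-\xi_i}\Big).
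\]
For $A=(x,\alpha^N,y,z)$ with $x,y,z>0$, the pair $(\log Z(N+1,N),\log Z(N+2,N))$ has the law of $(\xi_1',\xi_1'')$ under the density proportional to
\[
\mathsf b_x(\xi)\,\mathsf Q_y(\xi,\xi')\,\mathsf Q_z(\xi',\xi'')\,\Psi(\xi''),
\]
where the Whittaker function $\Psi$ depends only on $\alpha$ and $N$. The first step below is the positive temperature version of the representation used in \cite{OZ}.

\begin{proof}[Proof of Proposition \ref{prop:shift}]
For admissible $a\in\R^3$ let $Y_a=\widehat Z_a/w_{2,2}=Z'+Z''/w_{2,2}$, where $Z'$ and $Z''$ are the partition functions from $(3,2)$ and $(3,1)$ to $(n,n)$. Suppose first that $a=(x,z,y)$ has positive entries. Reflecting the triangle in its antidiagonal gives $Y_a=e^{\xi'_1}+\gamma e^{\xi_1''}$ in law, where $\gamma$ is an independent Gamma variable of shape $x+y$.

Let $\mathsf b_{x,y,z}(\xi'')=\iint\mathsf b_x\mathsf Q_y\mathsf Q_z\,d\xi\,d\xi'$. From $\int_\R e^{-br-pe^r-qe^{-r}}dr=2(p/q)^{b/2}K_b(2\sqrt{pq})$ we get
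\begin{align*}
\int\mathsf b_x(\xi)\mathsf Q_y(\xi,\xi')\,d\xi&=e^{-(x+y)\xi_1'/2}\prod_i2K_{x+(-1)^iy}\big(2e^{(\xi'_{i+1}-\xi'_i)/2}\big),\qquad\xi'_{N+1}=0,\\
\int\mathsf Q_y(\xi,\xi')\mathsf Q_z(\xi',\xi'')\,d\xi'&=e^{(y+z)(|\xi|-|\xi''|)/2}\prod_i2K_{y-z}(2\sqrt{p_iq_i}).
\end{align*}
Here $p_i=e^{-\xi_i''}+e^{-\xi_{i-1}}$ and $q_i=e^{\xi_i}+e^{\xi''_{i+1}}$, omitting terms whose index is out of range. As $K_b=K_{-b}$, the function $\mathsf b_{x,y,z}$ is symmetric in $x,y,z$.

For $r\ge0$ we have $\exp(-re^{\xi_1'-\xi_1''})\mathsf Q_z(\xi',\xi'')=(1+r)^{-z}\mathsf Q_z(\xi',\xi''-\log(1+r)e_1)$. So for bounded $f$,
\[
\E\big[f(\xi_1'')\exp(-rY_ae^{-\xi_1''})\big]=(1+r)^{-x-y-z}\,\frac{\int f(\xi''_1)\,\mathsf b_{x,y,z}(\xi''-\log(1+r)e_1)\Psi(\xi'')\,d\xi''}{\int\mathsf b_{x,y,z}(\xi'')\Psi(\xi'')\,d\xi''}.
\]
Hence the law of $Y_a$ is symmetric in $a\in(0,\infty)^3$. The admissible set is convex and $\E e^{-uY_a}$ is real analytic on it. Therefore $Y_{(\beta,\varepsilon-t,t)}$ and $Y_{(\varepsilon-t,\beta,t)}$ have the same law for $\varepsilon>0$. Let $\varepsilon\downarrow0$. The first variable tends in law to $\cZ_N^{t,\beta}/\omega$. In the second, $1/w_{2,2}$ has shape $\varepsilon$ and tends to $0$, while $Z'$ tends in law to $\cZ_N^t$.
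\end{proof}

\section{Pfaffian structure}\label{sec:pf}

By Cauchy's determinant,
\[
\prod_{i<j}\Delta(z_i,z_j)^2=\det\Big[\frac{2z_i}{z_i+z_j}\Big]\det\Big[\frac{\sin2\pi z_i}{\sin\pi(z_i+z_j)}\Big].
\]
Suppose that $|z+w|\ge\delta$ and $|\sin\pi(z+w)|\ge\delta$ for all $z,w$ in the support of $\mu$. On that support, Hadamard's inequality gives
\begin{equation}\label{eq:had}
\prod_{i<j\le m}|\Delta(z_i,z_j)|\le m^{m/2}\prod_{i\le m}\frac{|2z_i\sin2\pi z_i|^{1/2}}\delta .
\end{equation}
So the $m$th term of $\sT(\mu)$ is at most $m^{m/2}\|\mu\|^m/m!$, where $\|\mu\|=\delta^{-1}\int|2z\sin2\pi z|^{1/2}\,d|\mu|$. For $\mu=\mu_B$, with $B$ of length $n+1\ge4$, this integrand is $O(|z|^{-2n\re z})=O(|z|^{-2})$ by Stirling's formula. The bound is locally uniform under complex perturbations of $B$. Thus the series of Definition \ref{def:series} converge, and they are analytic in the parameters as long as no pole meets the contour.

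\begin{thm}[{\cite[Theorem 5.10]{IMS}}]\label{thm:IMS}
Let $n\ge3$ and $\frac1n<d<\min\{\frac12,A_0,\dots,A_n\}$. Let $K(X,Y)=\iint e^{-Xz-Yw}S(z,w)\,\mu(dz)\mu(dw)$, where $\mu$ has the density \eqref{eq:mu}, with $B=A$, on $d+\I\R$. Then
\[
\E e^{-uZ_A}=\Pf\Big(J-\begin{pmatrix}K&-\partial_YK\\-\partial_XK&\partial_X\partial_YK\end{pmatrix}\Big)_{L^2(0,\infty)}.
\]
\end{thm}

\begin{lemma}\label{lem:series}
For $n\ge3$ and $A\in(0,\infty)^{n+1}$ we have $\E e^{-uZ_A}=\sT_0(\mu_A)$.
\end{lemma}

\begin{proof}
Both sides are real analytic in $A$, so we may assume that Theorem \ref{thm:IMS} applies. Use multilinearity and integrate out the space variables. The $\ell$th term of the Fredholm Pfaffian becomes the absolutely convergent integral
\[
\frac{(-1)^\ell}{\ell!}\int\Pf[S(z_i,z_j)]_{i,j\le2\ell}\prod_{i=1}^\ell\frac{z_{2i}}{z_{2i-1}+z_{2i}}\prod_{i=1}^{2\ell}\mu(dz_i).
\]
The Pfaffian is antisymmetric, so the product may be replaced by its antisymmetrization, which is $\frac{(-1)^\ell\ell!}{(2\ell)!}\Pf[S'(z_i,z_j)]$. Schur's identity says that $\Pf[S'(z_i,z_j)]=\prod_{i<j}S'(z_i,z_j)$. The same holds for $S$, because $S(z,w)=S'(\tan\pi z,\tan\pi w)$. It remains to deform the contour.
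\end{proof}

\section{Analytic continuation in the parameters}\label{sec:cont}

\begin{thm}[Sign changes]\label{thm:sign}
Let $n\ge3$, $A\in\R^{n+1}$ and $B_i=|A_i|$. If no $A_i$ vanishes and $\epsilon$ is the parity of the number of negative $A_i$, then
\begin{equation}\label{eq:sign}
u^{-\frac12\sum A_i}I_A(u)=u^{-\frac12\sum B_i}\prod_{i<j}\Gamma(B_i+B_j)\;\sT_\epsilon(\mu_B).
\end{equation}
If exactly one $A_i$ vanishes, the same holds with $\sT$ in place of $\sT_\epsilon$. In particular the left side is invariant under even sign changes of $A$.
\end{thm}

\begin{proof}
Moving the contour to the right across a simple pole $a$ of the density adds to the measure an atom $r\delta_a$, where $-r$ is the residue. Since $\Delta(a,a)=0$,
\[
\sT_\epsilon(\mu+r\delta_a)=\sT_\epsilon(\mu)+r\,\sT_{1-\epsilon}\big(\Delta(\cdot,a)\mu\big).
\]
Fix a list $B'$ of $n$ positive numbers and $d<\min B'$. For $|a|<d$, let $\mu^a$ have the density \eqref{eq:mu} with $B=(a,B')$ on the fixed contour $\mathcal C_d$. Put $h(a)=u^{-a/2}\prod_{b\in B'}\Gamma(b+a)$. For $0<a<d$ the pole at $a$ has $r=u^aG_{B'}(a)=h(-a)/h(a)$. Moreover
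\[
\Delta(z,a)\frac{\Gamma(a-z)}{\Gamma(a+z)}=\frac{\Gamma(-a-z)}{\Gamma(-a+z)},
\]
that is, $\Delta(\cdot,a)\mu^a=\mu^{-a}$. Therefore
\begin{equation}\label{eq:flip}
h(a)\,\sT_\epsilon(\mu_{(a,B')})=h(a)\,\sT_\epsilon(\mu^a)+h(-a)\,\sT_{1-\epsilon}(\mu^{-a}),\qquad0<a<d.
\end{equation}
The right side is analytic in $|a|<d$ and is invariant under $(a,\epsilon)\mapsto(-a,1-\epsilon)$.

Identity \eqref{eq:sign} holds on the positive orthant by Lemma \ref{lem:series}, and its left side is entire. If it holds on an orthant where some coordinate is positive, then \eqref{eq:flip} gives it on an open part of the adjacent orthant where that coordinate is negative. By analyticity it holds on all of that orthant. Induction proves \eqref{eq:sign}. The case of one vanishing entry follows from \eqref{eq:flip} as $a\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
For $A=(a,\alpha^N)$ and $b_p=|a_p|$, Theorem \ref{thm:sign} reads
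\begin{equation}\label{eq:Theta}
\Theta_a(\tau)=\prod_{p:\,a_p<0}E(a_p)\prod_{p<q}\Gamma(b_p+b_q)\;\sT_\epsilon[b],
\end{equation}
with $\sT$ in place of $\sT_\epsilon$ if exactly one $a_p$ vanishes. With \eqref{eq:Q}, this gives all the cases $t>0$.

For $t=0$, let $B$ be $\alpha^N$ or $(\beta,\alpha^N)$, and now put $h(a)=u^{-a/2}\prod_{b\in B}\Gamma(b+a)$. Apply Theorem \ref{thm:sign} to $(a,0,B)$ with $a>0$ small. The residue computation leading to \eqref{eq:flip} applies equally to $B'=(0,B)$, and gives
\[
u^{-a/2}I_{(a,0,B)}(u)=h(0)\prod_{i<j}\Gamma(B_i+B_j)\cdot\Big(\Gamma(a)h(a)\sT(\mu^a)+\Gamma(-a)h(-a)\sT(\mu^{-a})\Big).
\]
As $a\downarrow0$, the bracket tends to $2\,\partial_a\big[\Gamma(1+a)h(a)\sT(\mu^a)\big]_{a=0}=h(0)\,\mathsf M(B)$. Hence $\Theta_{(0,0)}=\mathsf M(\alpha^N)$ and $\Theta_{(\beta,0,0)}=\Gamma(\beta)^2\,\mathsf M(\beta,\alpha^N)$. Now use \eqref{eq:Q}.
\end{proof}

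\section{Asymptotic analysis}\label{sec:asym}

\subsection{Estimates on the series}
Take $\tau=\tau_s$ and $d_0=\min\{\alpha/2,1/4\}$. Taylor expansion gives
\begin{equation}\label{eq:taylor}
\log E(\rho z)=z^3/3-sz+O(\rho^2|z|^5),\qquad|\rho z|\le d_0 .
\end{equation}
For $0<d\le d_0$, the product formula for $\Gamma$ and a comparison of the sum with an integral give
\[
\log\frac{|G_\alpha(d+\I y)|^2}{G_\alpha(d)^2}=-\int_{-d}^d\sum_{j\ge0}\frac{2y^2\,dr}{(\alpha+j+r)((\alpha+j+r)^2+y^2)}\le-\int_{-d}^d\log\Big(1+\frac{y^2}{(\alpha+r)^2}\Big)dr .
\]
Hence
\begin{equation}\label{eq:decay}
|E(d+\I y)|\le E(d)\,\big(1+y^2/4\alpha^2\big)^{-Nd}.
\end{equation}

\begin{lemma}\label{lem:atoms}
Fix $k\le3$ and $R\ge1$, and let $\mathbb T=\{a\in\CC^k:|a_p|=pR\}$. Let $N$ be large, $a\in\mathbb T$ and $6R\le\lambda\le d_0/\rho$. Let $\mu^c$ have the density \eqref{eq:mu}, with $B=(\rho a,\alpha^N)$, on $\lambda\rho+\I\R$. Then
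\begin{equation}\label{eq:atoms}
\Theta_{\rho a}(\tau_s)=\prod_{p<q}\Gamma(\rho a_p+\rho a_q)\;\sT_0\Big(\mu^c+\sum_pr_p\delta_{\rho a_p}\Big),\qquad r_p=E(\rho a_p)\prod_{q\ne p}\frac{\Gamma(\rho a_q-\rho a_p)}{\Gamma(\rho a_q+\rho a_p)}.
\end{equation}
The bound \eqref{eq:had} holds with $\delta=\rho$. Uniformly in $a,\lambda,s$, we have $\|\mu^c\|\le CE(\lambda\rho)$ and $\|r_p\delta_{\rho a_p}\|\le Ce^{3R|s|}$.
\end{lemma}

\begin{proof}
For distinct $a_p\in(0,3R)$, move the contour in Lemma \ref{lem:series} to obtain \eqref{eq:atoms}. Each atom occurs at most once in a nonzero term. After expansion in the atoms, the right side is meromorphic near $\{\max|a_p|\le3R\}$, with poles only on $a_p=\pm a_q$. So \eqref{eq:atoms} extends to $\mathbb T$.

A sum $\zeta$ of two points of the support satisfies $|\zeta|\ge\rho$ and $|\re\zeta|\le\frac12$, and so $|\sin\pi\zeta|\ge2|\zeta|$. Put $d=\lambda\rho$. On $d+\I\R$ we have $|G_{\rho a}(z)|\le C$ and $|2z\sin2\pi z|^{1/2}|\Gamma(2z)|\le C(1+|z|)^{1/2}$. By \eqref{eq:decay}, $\|\mu^c\|\le C\rho^{-1}(Nd)^{-1/2}E(d)\le CE(d)$. The bound for the atoms follows from \eqref{eq:taylor}.
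\end{proof}

\subsection{Wronskian form of the limit}
Let $\widetilde\sT_\epsilon$ and $\widetilde\sT$ be the series with $S'^2$ in place of $\Delta$. For $a\in\mathbb T$, a measure $m$ on $\lambda+\I\R$ and constants $c_p$, put
\[
m_a=e^{-sz}\prod_p\frac{a_p+z}{a_p-z}\,m+\sum_pc_pe^{-sa_p}\prod_{q\ne p}\frac{a_q+a_p}{a_q-a_p}\,\delta_{a_p}.
\]
We use the same notation for sublists of $a$. Let $\tilde\mu_a$ be $m_a$ for $m=\frac{e^{z^3/3}}{2z}\frac{dz}{2\pi\I}$ and $c_p=e^{a_p^3/3}$.

\begin{lemma}\label{lem:wr}
$\widetilde\sT_0(\tilde\mu_a)=\prod_{p<q}(a_p+a_q)\,\G_k(a;s)$.
\end{lemma}

\begin{proof}
Put $D=\widetilde\sT(m_\emptyset)$ and $f_p=e^{a_ps/2}\,\widetilde\sT(m_{a_p})/D$. We claim that, wherever $D\neq0$,
\begin{equation}\label{eq:crum}
f_p''=\Big(\frac{a_p^2}4-2(\log D)''\Big)f_p,\qquad\widetilde\sT(m_a)=\frac{D\,e^{-s\sum a_p/2}\,\Wr(f_1,\dots,f_k)}{\prod_{p<q}\frac12(a_q-a_p)}.
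\end{equation}
Expansion into Vandermonde determinants gives
\[
\Wr\big(e^{\zeta_is/2}+\gamma_ie^{-\zeta_is/2}\big)_i=e^{s\sum\zeta_i/2}\prod_{i<j}\frac{\zeta_j-\zeta_i}2\;\widetilde\sT\Big(\sum_i\gamma_ie^{-s\zeta_i}\prod_{j\ne i}\frac{\zeta_j+\zeta_i}{\zeta_j-\zeta_i}\,\delta_{\zeta_i}\Big).
\]
Let $m$ have finite support $\{z_i\}$. Choose functions $\mathbf u=(u_i)$ of this form, with $\zeta_i=z_i$, so that the measure on the right is $m_\emptyset$. Let $h_p$ be the function with $\zeta=a_p$ and $\gamma=c_p\prod_i\frac{z_i-a_p}{z_i+a_p}$. The measure attached to $(\mathbf u,h_1,\dots,h_k)$ is then $m_a$. The operator $\mathcal Lh=\Wr(\mathbf u,h)/\Wr(\mathbf u)$ satisfies $\mathcal Lh_p=f_p\prod_i\frac12(a_p-z_i)$. The first claim is now Crum's theorem \cite{Crum}: if $h''=bh$, then $(\mathcal Lh)''=(b-2(\log\Wr(\mathbf u))'')\mathcal Lh$. The second is Jacobi's identity $\Wr(\mathcal Lh_1,\dots,\mathcal Lh_k)=\Wr(\mathbf u,h_1,\dots,h_k)/\Wr(\mathbf u)$.

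Next take $m=\pm\frac{e^{z^3/3}}{2z}\frac{dz}{2\pi\I}$ and $c_p=\pm e^{a_p^3/3}$. The density has Gaussian decay, and $\prod_{i<j}S'(z_i,z_j)^2=\det[2z_i/(z_i+z_j)]$. By Hadamard's inequality, the series for Riemann sum approximations of $m$ converge locally uniformly in $s\in\CC$. So \eqref{eq:crum} persists. The same determinant and \eqref{eq:FS} give $D=D_\pm$, whence $-2(\log D)''=\qq^2\pm\qq'$. Since $\lambda$ can be increased freely, $f_p-e^{a_ps/2}(1\pm e^{a_p^3/3-sa_p})$ decays faster than every exponential. Thus $f_p$ is $2e^{a_p^3/6}\cc_{a_p}$ for the upper sign and $2e^{a_p^3/6}\cs_{a_p}$ for the lower sign. Finally use $\widetilde\sT_0(\tilde\mu_a)=\frac12(\widetilde\sT(\tilde\mu_a)+\widetilde\sT(-\tilde\mu_a))$.
\end{proof}

\begin{prop}\label{prop:conv}
For $0\le k\le3$, $\rho^{\binom k2}\Theta_{\rho a}(\tau_s)\to\G_k(a;s)$ locally uniformly on $\CC^k\times\R$.
\end{prop}

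\begin{proof}
Take $\lambda=6R$ in \eqref{eq:atoms} and rescale all variables by $\rho$. Then $\Delta\to S'^2$, and by \eqref{eq:taylor} the density and the atoms converge to those of $\tilde\mu_a$. By \eqref{eq:decay} and Bernoulli's inequality, the rescaled integrand of $\|\mu^c\|$ is at most $C/(1+y^2)$. Dominated convergence, \eqref{eq:had} and Lemma \ref{lem:wr} give the limit uniformly for $a\in\mathbb T$ and bounded $s$. Both sides are entire in $a$. By the maximum principle the convergence is uniform on $\{|a_p|\le pR\}$, and $R$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Combine Proposition \ref{prop:conv} with \eqref{eq:Q} and Lemma \ref{lem:deconv}. The distribution functions of $X_N^t+\rho\zeta$ and $X_N^{t,\beta}+\rho\zeta$ converge, in the sense of distributions, to $\partial_s\G_2(-\ttt,\ttt;s)$ and to \eqref{eq:Ftb}. They are monotone and the limits are continuous, so the convergence is pointwise. Also $\rho\zeta\to0$ in probability. No mass escapes, by Proposition \ref{prop:shift} and \eqref{eq:allx}, whose proof does not use the present theorem.

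It remains to prove the second equality in \eqref{eq:Ft}. Let $a$ be real. For large $N$, $Z_{(\pm\rho a,\alpha^N)}$ stochastically dominates $Z_{\alpha^{N+1}}$. So Proposition \ref{prop:conv} gives $0\le\G_1(\pm a;\cdot)\le\G_0\le D_+$. Since $2D_+\cc_a=e^{\vartheta_a}\G_1(a;\cdot)+e^{-\vartheta_a}\G_1(-a;\cdot)$, we get $0\le\cc_a\le\cosh\vartheta_a$. As $s\to-\infty$ we have $\qq^2\pm\qq'\sim|s|/2$ \cite{HM}. The maximum principle for the differential equation then shows that $\cc_a$ decays faster than every exponential at $-\infty$, locally uniformly in $a$. Hence so does $\cc_a'$. For $a\ne0$ the same holds for $\cs_a$ and $\cs_a'$, because $\cs_a=\frac2a(\cc_a'-\qq\cc_a)$ by uniqueness. Thus $\Wr(\cc_a,\cc_b)=\frac{b^2-a^2}4\int_{-\infty}^s\cc_a\cc_b$, and likewise for $\cs$. Take $a=-\ttt$ and let $b\to\ttt$.
\end{proof}

\subsection{Last passage percolation}

\begin{proof}[Proof of Theorem \ref{thm:match}]
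Put $x_i=e^{-A_i}$. Let $L$ be the last passage time from $(1,1)$ to $(n,n)$ for geometric weights with $\Pb(w_v\ge j)=e^{-j\theta_v}$. The models of \cite{Zeng} have $\sqrt q=e^{-\alpha}$ and correspond to $a=(\beta,-t,t)$ and $a=(\beta,-\beta)$, with the first $k-1$ corner weights set to $0$. The boundary and drift parameters there are $e^{-\beta}$ and $e^{-t}$. Call the resulting passage time $\widehat L$.

By RSK \cite{BR1} and the branching rule, $\Pb(L\le\ell)$ is $\prod_{i<j}(1-x_ix_j)$ times the sum of the Schur functions of $x_0,\dots,x_n$ over partitions with even columns and first part at most $\ell$. The bounded Littlewood identity \cite{Okada,JZ} evaluates this sum and gives
\[
\Pb(L\le\ell)=\sum_{\varepsilon\in\{\pm1\}^{n+1},\ \prod\varepsilon_i=1}\ \prod_{i:\,\varepsilon_i=-1}x_i^\ell\ \prod_{i<j}\frac{1-x_ix_j}{1-x_i^{\varepsilon_i}x_j^{\varepsilon_j}}.
\]
For distinct positive $A_i$ this is the residue expansion of the series $\sT_0(\mu)$ formed with
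\[
\Delta(z,w)=\Big(\frac{e^{-z}-e^{-w}}{1-e^{-z-w}}\Big)^2,\qquad\mu(dz)=\frac{e^{-\ell z}}{1-e^{-2z}}\prod_i\frac{1-e^{-A_i-z}}{1-e^{-A_i+z}}\,\frac{dz}{2\pi\I}\quad\text{on }[d-\I\pi,d+\I\pi],
\]
where $0<d<\min A$. By continuity, $\Pb(L\le\ell)=\sT_0(\mu)$ for all positive $A$.

We check the inputs to Lemma \ref{lem:atoms} and Proposition \ref{prop:conv}. The function $\Theta_a(\ell)=\Pb(L\le\ell)/\prod_{p<q}(1-e^{-a_p-a_q})$ is a polynomial in the $e^{-a_p}$, hence entire. The identity $\prod_{i<j}\Delta(z_i,z_j)=\det[(1-e^{-2z_i})/(1-e^{-z_i-z_j})]$ gives \eqref{eq:had} with $C|1-e^{-2z_i}|/\rho$ as the $i$th factor. Take
\[
E(z)=e^{-\ell z}\Big(\frac{1-e^{-\alpha-z}}{1-e^{-\alpha+z}}\Big)^N,\qquad\sigma=\frac{\sqrt q(1+\sqrt q)}{(1-\sqrt q)^3},\qquad\ell=\frac{2\sqrt q\,N}{1-\sqrt q}+\frac s\rho ,
\]
which is the scaling of \cite{Zeng}. Then \eqref{eq:taylor} holds. From $|1-e^{-b-\I y}|^2=(1-e^{-b})^2(1+\sin^2\frac y2/\sinh^2\frac b2)$ we get $|E(d+\I y)|\le E(d)e^{-cNdy^2}$ for $|y|\le\pi$, which replaces \eqref{eq:decay}. The rescaled $\Delta$, density and atoms have the same limits as before. So Proposition \ref{prop:conv} holds for this model, with the same $\G_k$.

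Let $\mathsf S$ be the shift $\ell\mapsto\ell-1$. Then $\Pb(\widehat L\le\ell)$ equals $\prod_j(1-e^{-\nu_j}\mathsf S)\,\Theta_a(\ell)$, multiplied by $1-e^{-a_1-a_3}$ if $k=3$. Summing by parts against test functions, we conclude as in the proof of Theorem \ref{thm:limit} that the limits are \eqref{eq:Ft} and \eqref{eq:Ftb}. The sign of $\delta$ is irrelevant because $\G_2$ is symmetric.

For exponential weights, rescale the finite sum above. It becomes $\widetilde\sT_0$ of the measure $\frac{E(z)}{2z}\prod_p\frac{a_p+z}{a_p-z}\frac{dz}{2\pi\I}$ on the boundary of $\{\re z\ge d,\ |\arg z|\le\pi/3\}$. In the normalization of \cite{BFO}, $E(z)=e^{-\ell z}\big(\frac{1+2z}{1-2z}\big)^N$, $\sigma=16$ and $\ell=4N+s/\rho$, so \eqref{eq:taylor} holds. On $z=re^{\pm\I\pi/3}$,
\[
\partial_r\re\Big(\log\frac{1+2z}{1-2z}-4z\Big)=-\frac{16r^2(1+2r^2)}{1+4r^2+16r^4}\le-c\min\{r^2,1\},
\]
which replaces \eqref{eq:decay}. Now $\Theta_a(\ell)=\Pb(L\le\ell)/(a_1+a_2)$ is an integral over a bounded polytope, hence entire, and $\Pb(\widehat L\le\ell)=(\partial_\ell+\nu_1)\Theta_a$. The same argument applies.
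\end{proof}

\section{Lower tail estimates}\label{sec:lower}

\subsection{A correspondence between half-space and full-space partition functions}
For lists $B,B'$ of length $n$, let $\Zf_{B,B'}$ be the point-to-point partition function of the $n\times n$ square with independent weights $\Gamm(B_i+B_j')$. We use the following case of \cite[Theorem 5.4]{IMS}. If $\frac1n\le d<\min\{\frac12,B_i,B_j'\}$ and $|\sum_i(B_i-B'_i)|\le\frac12$, then $\E\exp(-u\Zf_{B,B'})=\det(1-\mathbf L)_{L^2(0,\infty)}$, where
\begin{equation}\label{eq:full}
\mathbf L(X,Y)=\iint\frac{\pi\,e^{-Xz-Yw}}{\sin\pi(z+w)}\,\mu_1(dz)\mu_2(dw),\qquad\mu_1(dz)=u^z\prod_i\frac{\Gamma(B_i-z)}{\Gamma(B_i'+z)}\frac{dz}{2\pi\I}\ \text{ on }d+\I\R,
\end{equation}
and $\mu_2$ is $\mu_1$ with $B$ and $B'$ exchanged.

\begin{thm}\label{thm:double}
Let $B$ be a list of at least two positive numbers, and let $Z,Z'$ be independent copies of $Z_{(0,1/2,B)}$. Then
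\[
Z+Z'\overset{(d)}=4\,\Zf_{(1/2,B),(0,B)}.
\]
\end{thm}

\begin{proof}
Let $\mu=\mu_{(0,1/2,B)}$. By Theorem \ref{thm:sign}, $\E e^{-uZ}=\sT(\mu)$. By the duplication formula,
\[
\mu(dz)=(4u)^z\,\frac{\Gamma(-z)\Gamma(\frac12-z)}{2\sqrt\pi}\,G_B(z)\,\frac{dz}{2\pi\I}.
\]
Apply \eqref{eq:full} to the lists $(\frac12,B)$ and $(b,B)$, with $4u$ in place of $u$. With contours $\mathcal C_d$ it extends by analyticity to all $b\in(0,1)$ and all positive $B$. Move the contours past $b$ and let $b\downarrow0$. By the reflection formula, $\E\exp(-4u\Zf_{(1/2,B),(0,B)})=\det(1-\mathbf L)$ with
\[
\mu_1=-\frac{2z\sin\pi z}{\sqrt\pi}\,\mu,\qquad\mu_2=\frac{2\cos\pi w}{\sqrt\pi}\,\mu+\frac1{\sqrt\pi}\,\delta_0 .
\]
We must show that $\det(1-\mathbf L)=\sT(\mu)^2$. The measures $\mu_1,\mu_2$ have finite total variation and $\|\mu\|<\infty$. So both sides are limits along Riemann sum approximations of $\mu$, and we may take $\mu=\sum_iq_i\delta_{z_i}$ finitely supported.

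Let $\bp=(1,\dots,1)^T$ and $\bq=(q_i)$. Define skew matrices $M=[S(z_i,z_j)]$ and $M'=[q_iq_jS'(z_i,z_j)]$. We have $\frac{2\sin\pi z\cos\pi w}{\sin\pi(z+w)}=S(z,w)+1$ and $\frac{2z}{w+z}=1-S'(w,z)$. Integrating out the space variable therefore gives
\[
\det(1-\mathbf L)=\det\big(1+2\bp\bq^T-(M+\bp\bp^T)(M'-\bq\bq^T)\big).
\]
Let $\widehat M=\big(\begin{smallmatrix}M&\bp\\-\bp^T&0\end{smallmatrix}\big)$ and $\widehat M'=\big(\begin{smallmatrix}M'&\bq\\-\bq^T&0\end{smallmatrix}\big)$. Schur's identity, with one variable set to $0$ for the odd terms, gives $\sT(\mu)=\sum_{|I|\text{ even}}\Pf\widehat M_I\Pf\widehat M'_I$. By the minor summation formula, $\sT(\mu)^2=\det(1-\widehat M\widehat M')$. Put
\[
\mathbf G=\begin{pmatrix}1&M\\M'&1\end{pmatrix},\qquad U=\begin{pmatrix}\bp&0\\0&\bq\end{pmatrix},\qquad U'=\begin{pmatrix}\bq^T&0\\0&\bp^T\end{pmatrix}.
\]
Then
\[
\det(1-\mathbf L)=\det\Big(\mathbf G+U\begin{pmatrix}2&1\\-1&0\end{pmatrix}U'\Big),\qquad\sT(\mu)^2=\det\begin{pmatrix}\mathbf G&U\\-U'&1\end{pmatrix}.
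\]
Both are polynomials in $\bq$, so we may assume that $\mathbf G$ is invertible. The off-diagonal blocks of $\mathbf G^{-1}$ are skew, and its diagonal blocks are transposes of each other. Hence $U'\mathbf G^{-1}U$ is a scalar matrix $r\cdot1$, and both determinants equal $(1+r)^2\det\mathbf G$.
\end{proof}

\subsection{Fredholm determinant estimates}\label{sec:full}
Let $P$ be the projection of $L^2(\R)$ onto the Hardy space $H^2$ of positive frequencies. For bounded $g$, define on $H^2$ the operators $T_g=Pg$ and $H_g=(1-P)g$. In Fourier variables, $H_g$ has kernel $\frac1{2\pi}\int g(y)e^{\I(X+Y)y}dy$ on $L^2(0,\infty)$. If $|g|=1$, then $T_g^*T_g=1-H_g^*H_g$.

\begin{lemma}\label{lem:toeplitz}
Let $g=e^{\I\phi}$, with $\phi$ real and smooth and $H_g$ of trace class. Let $0\le V\in C_c^\infty(\R)$, $v=PV$, $\eta=2\im v$ and $\mathcal E=\frac1{4\pi}\int V\eta'$. If $\|H_{ge^{\I\eta}}\|_2\le\frac12$, then $1-H_g^*H_g\ge\frac34e^{-\|V\|_\infty}$ and
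\[
-\mathcal E-2\sqrt{\mathcal E}-\|\eta\|_\infty-1\ \le\ \log\det(1-H_g^*H_g)\ \le\ \mathcal E+\frac1{2\pi}\int V\phi' .
\]
\end{lemma}

\begin{proof}
We have $V=v+\bar v$ and $\I\eta=v-\bar v$. The operator $H_\eta=\I H_V$ has a Schwartz kernel, so it is of trace class, and $\|H_\eta\|_2^2=\mathcal E$. The identity $H_{fg}=(1-P)fH_g+H_fT_g$ shows that the bounded symbols with trace class Hankel operator form a Banach algebra. So for $g_r=ge^{\I r\eta}$ the map $r\mapsto H_{g_r}$ is smooth in trace norm.

Since $v$ is bounded and analytic in the upper half-plane, $T:=T_{g_r}=T_{e^{-r\bar v}}T_gT_{e^{rv}}$. For $0\le r\le1$ this gives
\[
\|Tf\|\ge\|T_{g_1}e^{-(1-r)v}f\|\ge\tfrac{\sqrt3}2e^{-\|V\|_\infty/2}\|f\|,
\]
which proves the first claim.

Put $\Sigma=T^*T$ and $\Lambda(r)=\log\det\Sigma$. Then $W=T\Sigma^{-1/2}$ is an isometry, and $WW^*=P-\Pi_r$, where $\Pi_r$ projects onto $\ker T^*=e^{rv}\ker T_g^*$. We have $\partial_r\Sigma=T_{\bar v}\Sigma+\Sigma T_v-T^*VT$. Conjugation by $\Sigma^{\pm1/2}$ changes a bounded operator by a commutator of a bounded operator with a trace class one, and this has trace zero. So
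\[
\Lambda'(r)=\tr\big(\Sigma^{-1/2}\,\partial_r\Sigma\,\Sigma^{-1/2}\big)=\tr\big(W_0^*VW_0-W^*VW\big),
\]
where $W_0:H^2\to L^2$ is multiplication by $g_r$. The difference $W_0-W=H_{g_r}+T(1-\Sigma^{-1/2})$ is of trace class. By cyclicity, $\Lambda'(r)=\tr\big(V(g_rP\bar g_r-P+\Pi_r)\big)$, and the inner bracket is of trace class. The operator $g_rP\bar g_r-P$ has a smooth kernel with diagonal $-(\phi'+r\eta')/2\pi$. After inserting on both sides a smooth cutoff equal to $1$ on the support of $V$, we may split the trace:
\begin{equation}\label{eq:Lambda}
\Lambda'(r)=m(r)-\frac1{2\pi}\int V(\phi'+r\eta'),\qquad m(r)=\tr(\Pi_rV\Pi_r)\in[0,\infty).
\end{equation}
Let $\Omega_r=\Pi_0e^{rV}\Pi_0$, acting on the range of $\Pi_0$. Then $m(r)=\tr(\Omega_r^{-1}\partial_r\Omega_r)$, and so $m'(r)=\|(1-\Pi_r)V\Pi_r\|_2^2\ge0$.

Integrate \eqref{eq:Lambda} over $[0,1]$. The bounds $m\ge0$ and $\Lambda(1)\le0$ give the upper bound. The bound $m\le m(1)$ gives $\Lambda(0)\ge\Lambda(1)-\Lambda'(1)-\mathcal E$. Finally $\Lambda(1)\ge-1$, and $|\Lambda'(1)|\le\frac43\|H_{\eta g_1}\|_2\le\frac43(\frac12\|\eta\|_\infty+\sqrt{\mathcal E})$.
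\end{proof}

\begin{prop}\label{prop:full}
Fix $j\ge1$ and $c_0>0$, and let $B=(b^j,\alpha^N)$ with $b=b_N\in[c_0\rho,1]$. If $x\to\infty$ and $x=o(N^{2/3})$, then
\[
\log\E\exp\big(-e^{-\tau_{-x}}\Zf_{B,B}\big)\sim-x^3/12 .
\]
\end{prop}

\begin{proof}
Put $\tau=\tau_{-x}$, $d=c_0\rho/2$ and $\mathsf k(r)=\int_{d+\I\R}e^{-(\tau+r)z}G_B(z)\frac{dz}{2\pi\I}$. This function is real. By \eqref{eq:taylor} and \eqref{eq:decay}, $|\mathsf k(r)|\le C\rho\,e^{Cx-dr}$. For bounded $f\ge0$ let $K_f$ be the positive operator on $L^2(0,\infty)$ with kernel $\int\mathsf k(X+r)\mathsf k(Y+r)f(r)\,dr$. Since $\pi/\sin\pi z=\int_\R e^{-rz}(1+e^{-r})^{-1}dr$, the operator in \eqref{eq:full} is $\mathbf L=K_{1/(1+e^{-r})}$.

\emph{Step 1: the symbol.} We first treat $K_{\mathbf 1_{r>0}}$, the square of the Hankel operator $\mathsf k(X+Y)$. The latter is an absolutely convergent integral of rank one operators, so it is of trace class. Shifting the contour to the imaginary axis against test functions, and rescaling, we see that it is unitarily equivalent to $H_g$ with $g(y)=e^{\I\rho\tau y}G_B(-\I\rho y)=e^{\I\phi(y)}$. Here
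\[
\phi'=-x+p+e,\qquad p(y)=\frac2\sigma\sum_{i\ge0}\frac{y^2}{(\alpha+i)((\alpha+i)^2+\rho^2y^2)},\qquad e(y)=2j\rho\,\re\psi(b+\I\rho y).
\]
The function $p$ increases in $|y|$. Termwise, $y^2/(1+\rho^2y^2/\alpha^2)\le p\le y^2$, $|p'|\le2p/|y|$ and $|p''|\le6p/y^2$. Since $b\ge c_0\rho$, we have $e\ge-C$ everywhere and $e\le C$ on $|y|\le1/\rho$. For $i=1,2$, the bound $|\psi^{(i)}(z)|\le C(|z|^{-i}+|z|^{-i-1})$ on $\re z>0$ gives $|e^{(i)}|\le C(1+|y|)^{-i}$.

\emph{Step 2: the test function.} Let $V_*(Y)=\frac13(2-Y^2)_+^{3/2}$. Then $2PV_*=\frac\I3\big((Y^2-2)^{3/2}-Y^3+3Y\big)$, since this function is analytic in the upper half-plane, is $O(1/Y)$, and has real part $V_*$ on $\R$. The corresponding $\eta_*$ satisfies
\[
\eta_*'=1-Y^2+|Y|\sqrt{(Y^2-2)_+},\qquad\int V_*\eta_*'=\int V_*(1-Y^2)=\frac\pi3 .
\]
Fix $\kappa>0$. Let $V_\kappa$ be the convolution of $(1+2\kappa)^{3/2}V_*(Y/\sqrt{1+2\kappa})$ with a smooth even probability density supported in $[-\sqrt\kappa,\sqrt\kappa]$. Then $h:=\eta_\kappa'\ge1+\kappa-Y^2$ and $h^{(i)}=O((1+|Y|)^{-2-i})$. Take $V(y)=x^{3/2}V_\kappa(y/\sqrt x)$, so that $\eta'(y)=x\,h(y/\sqrt x)$.

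Let $\phi_1=\phi+\eta$ and $Y_0^2=4(2+\|h\|_\infty)$, and recall that $\rho^2x\to0$. For $|y|\le Y_0\sqrt x$ we have $p=y^2-o(x)$, so $\phi_1'\ge\kappa x/2$. For $|y|\ge Y_0\sqrt x$ we have $p\ge Y_0^2x/2$, so $\phi_1'\ge p/2$. Hence, with constants depending on $\kappa$,
\[
\phi_1'\ge c(x+p),\qquad|\phi_1^{(i+1)}|\le C\phi_1'\,(1+|y|)^{-i}\quad(i=1,2).
\]
Let $\chi$ be a smooth cutoff equal to $1$ near $0$. Two integrations by parts give $|\int\chi(y/M)e^{\I(\phi_1+ry)}dy|\le C(x+r)^{-2}$, uniformly in $r\ge0$ and $M\ge1$. Letting $M\to\infty$ gives $\|H_{ge^{\I\eta}}\|_2\le C/x$. So Lemma \ref{lem:toeplitz} applies for large $N$.

We have $\|V\|_\infty+\|\eta\|_\infty=O(x^{3/2})$. As $N\to\infty$ and then $\kappa\to0$, $x^{-3}\mathcal E\to\frac1{12}$ and $x^{-3}\frac1{2\pi}\int V\phi'\to-\frac16$. Therefore
\begin{equation}\label{eq:zero}
\log\det(1-K_{\mathbf 1_{r>0}})\sim-x^3/12,\qquad1-K_{\mathbf 1_{r>0}}\ge e^{-Cx^{3/2}}.
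\end{equation}

\emph{Step 3: positive temperature.} Fix $\varepsilon\in(0,1)$ and put $\ell=\varepsilon x/\rho$. Then $\ell/x^{3/2}\to\infty$. The estimates \eqref{eq:zero} apply to $K_\pm=K_{\mathbf 1_{r>\pm\ell}}$, with $(1\mp\varepsilon)x$ in place of $x$. Let $K'=K_f$ with $f=e^{-|r|}\mathbf 1_{|r|>\ell}$. Then
\[
K_+-K'\le\mathbf L\le K_-+K',\qquad\tr K'\le Ce^{Cx-\ell/2}.
\]
Thus $\|(1-K_\pm)^{-1}\|\tr K'\to0$, and
\[
(1-o(1))\det(1-K_-)\le\det(1-\mathbf L)\le(1+o(1))\det(1-K_+).
\]
Let $\varepsilon\to0$.
\end{proof}

\subsection{Proof of the lower tail bounds}
We prove \eqref{eq:lower} and the first bound in \eqref{eq:allx}. Let $a$ be $(-t,t)$ or $(\beta,-t,t)$, let $X$ be the corresponding $X_N^t$ or $X_N^{t,\beta}$, and let $u=e^{-\tau_{-x}}$. Changing $N$ or $\log u$ by a bounded amount multiplies $x$ by $1+o(1)$. We use this freely.

\emph{Upper bound in \eqref{eq:lower}.} For large $N$ we have, coordinatewise,
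\[
(-t,t,\alpha^N)\le(0,\tfrac12,\alpha^N),\qquad(\beta,-t,t,\alpha^N)\le(\tfrac12,0,\alpha^{N+1}).
\]
Let $B$ be $\alpha^N$ or $\alpha^{N+1}$ accordingly. In the models on the right, the corner weights are all at most $1$ with a positive probability that does not depend on $N$. Monotonicity, symmetry, Markov's inequality and Theorem \ref{thm:double} give
\[
\Pb(X\le-x)\le C\,\E e^{-uZ_{(0,1/2,B)}}\le C\Big(\E\exp\big(-4u\Zf_{(1/2,B),(1/2,B)}\big)\Big)^{1/2}.
\]
By Proposition \ref{prop:full}, the right side is $\exp(-(1+o(1))x^3/24)$.

\emph{The bound for all $x$.} The last estimate holds along every sequence $x_N\to\infty$ with $x_N=o(N^{2/3})$. So there are $x_0,\varepsilon_0>0$ such that $\Pb(X\le-x)\le e^{-x^3/25}$ for large $N$ and $x_0\le x\le\varepsilon_0N^{2/3}$. By monotonicity in $x$, this gives a bound $Ce^{-cx^3}$ for $x\le MN^{2/3}$, for any fixed $M$.

For larger $x$ we may raise all shape parameters to $2\alpha$. Let $U$ be uniform on $[0,1]$. Consider the path from $(1,1)$ which has made $\lfloor Um/2\rfloor$ up steps after $m\le n-1$ steps, continued by its reflection in the antidiagonal. It visits a site $v$ at distance $m$ from the nearer endpoint with probability $p_v\le4/(m+1)$. We have $\log\widehat Z_a\ge\sum_vp_v\log w_v$, and $\log\E w_v^{-\gamma}\le\gamma\log(1+2\alpha+\gamma)$ for $\gamma\geq0$. Chernoff's bound with exponent $y^2n$ gives, for large $y$,
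\[
\Pb(\log\widehat Z_a\le-yn)\le\exp\Big(-y^3n^2+2y^2n\sum_{m=1}^n\log\big(1+2\alpha+4y^2n/m\big)\Big)\le e^{-y^3n^2/2}.
\]
With $yn=-\tau_{-x}$, this is at most $e^{-cx^3}$ for $x\ge MN^{2/3}$, provided that $M$ is large.

\emph{Lower bound in \eqref{eq:lower}.} Choose an admissible $a'\le a$, with $a'/\rho$ fixed, that has exactly two negative entries and no zero entry. For $k=3$, lower the middle entry and the smaller outer entry below $0$, keeping the sum of the outer entries positive. Let $X'$ be the scaled free energy of $\widehat Z_{a'}$. It stochastically dominates $X$, so it suffices to bound its lower tail from below.

Put $b=\min_p|a_p'|$ and $A=(\alpha,b^k,\alpha^{N-1})$. Since the number of negative entries is even, \eqref{eq:Q}, \eqref{eq:Theta}, \eqref{eq:taylor} and Lemma \ref{lem:series} give
\begin{equation}\label{eq:lb1}
\rho^{k-1}Q_{a'}(\tau_{-x})\ge e^{-Cx}\,\E e^{-uZ_{(|a'|,\alpha^N)}}\ge e^{-Cx}\,\E e^{-uZ_A}.
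\end{equation}
Let $B=(b^{k+1},\alpha^{N-1})$. The square defining $\Zf_{B,B}$ contains two disjoint triangles, strictly above and strictly below its diagonal. In each, the shape parameters are at most those of $Z_A$. So $\Zf_{B,B}\ge w(Z_1+Z_2)$, where $Z_1,Z_2$ are independent and stochastically dominate $Z_A$, and $w$ is the product of the two endpoint weights. Fix $\varepsilon\in(0,1)$ and put $\ell=\varepsilon x/\rho$. Then $\Pb(w\le e^{-\ell})\le C\exp(-e^{\ell/2}/2)\le e^{-x^3}$ for large $N$. By Proposition \ref{prop:full},
\begin{equation}\label{eq:lb2}
\big(\E e^{-uZ_A}\big)^2\ge\E\exp(-ue^\ell\Zf_{B,B})-e^{-x^3}=\exp\big(-(1+\varepsilon+o(1))^3x^3/12\big).
\end{equation}

We now bound $\K_\nu$, where $\nu=O(\rho)$ belongs to $a'$. Fix $\gamma$ with $\gamma\rho+\nu_j\ge\rho$ for all $j$ and $\gamma>0$. From $e^{-y}\le y^{-\gamma\rho}$ we get $\rho^{k-1}\K_\nu(y)\le Cy^{-\gamma\rho}$. For $y\ge1$ the AM--GM inequality gives $y\prod w_j+\sum1/w_j\ge2y^{1/3}$, and so $\K_\nu(y)\le Ce^{-y^{1/3}}$. Since $u\widehat Z_{a'}=e^{(X'+x)/\rho}$, for any $M>1$ we obtain
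\[
\rho^{k-1}Q_{a'}(\tau_{-x})\le Ce^{\gamma Mx}\,\Pb\big(X'\le-(1-\varepsilon)x\big)+C\,\E\big[e^{-\gamma X'};X'\le-Mx\big]+Ce^{-e^{\ell/3}}.
\]
The bound $Ce^{-cx^3}$ proved above also holds for $X'$. So for large $M$ the last two terms are at most $e^{-x^3}$. Comparison with \eqref{eq:lb1} and \eqref{eq:lb2} gives
\[
\Pb\big(X'\le-(1-\varepsilon)x\big)\ge\exp\big(-(1+\varepsilon+o(1))^3x^3/24\big).
\]
Replace $x$ by $x/(1-\varepsilon)$ and let $\varepsilon\to0$. \qed

\section{Upper tail estimates}\label{sec:upper}

We prove \eqref{eq:upper} and the second bound in \eqref{eq:allx}. This completes the proof of Theorem \ref{thm:tails}.

\subsection{The product stationary model}
\emph{Upper bound.} Use Lemma \ref{lem:atoms} with $k=2$ and $R\ge\max\{1,\ttt\}$. Put $\nu=\rho(a_1+a_2)$. The terms of \eqref{eq:atoms} that do not involve $\mu^c$ add up to
\[
\Theta^0=\Gamma(\nu)+\Gamma(-\nu)E(\rho a_1)E(\rho a_2).
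\]
Since $E(z)E(-z)=1$, this is holomorphic on $\{|a_p|\le pR\}$, and $\partial_\tau\Theta^0=1$ when $\nu=0$. Put $\mathcal R=\Theta_{\rho a}-\Theta^0$.

Let $x$ be large and $\lambda=\min\{\sqrt x,c_1/\rho\}$, with $c_1>0$ small. For $s\in[x,x+1]$, \eqref{eq:taylor} gives $E(\lambda\rho)\le e^{-\lambda x/2}\le1$. Every term of $\mathcal R$ contains $\mu^c$ at least once and at most two atoms. So \eqref{eq:had} gives
\begin{equation}\label{eq:rem}
\rho\,|\mathcal R(\tau_s)|\le Ce^{6Rx}E(\lambda\rho)\le C\exp\big(6Rx-\lambda x+\lambda^3/3+C\rho^2\lambda^5\big)
\end{equation}
on $\mathbb T$. By the maximum principle this also holds at $a=(-\ttt,\ttt)$. At that point Lemma \ref{lem:deconv} gives $-\partial_\tau\mathcal R=\Pb(\log\cZ_N^t+\zeta>\tau)$, where the law of $\zeta$ does not depend on $N$. Integrating over $[\tau_x,\tau_{x+1}]$ yields
\[
\Pb(\zeta>0)\,\Pb(X_N^t\ge x+1)\le\rho\,\mathcal R(\tau_x)-\rho\,\mathcal R(\tau_{x+1}).
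\]
With \eqref{eq:rem} this proves the second bound in \eqref{eq:allx}. If $x\to\infty$ and $x=o(N^{2/3})$, then $\lambda=\sqrt x$ and the exponent in \eqref{eq:rem} is $-(\frac23+o(1))x^{3/2}$.

\emph{Lower bound.} We use the standard superadditivity argument, as in \cite{GH}. Fix $M,\varepsilon>0$ and let $J=\lceil(1+\varepsilon)(x/M)^{3/2}\rceil=o(N)$. Choose $1=i_0<\dots<i_J=N+1$ with gaps $m_j=N/J+O(1)$. Keep only the paths that visit $(i_j,i_j)$ and $(i_j+1,i_j+1)$ for all $j<J$. Since $-t\le0$, this shows that $\cZ_N^t$ stochastically dominates a product of independent variables $w_jZ_{(0,\alpha^{m_j})}$, where $w_j\sim\Gamm(2\alpha)$.

By Proposition \ref{prop:conv} and Lemma \ref{lem:deconv} with $k=1$, the scaled logarithm of each factor converges in law to $D_-$. So for large $N$, the $j$th logarithm exceeds $-2m_j\psi(\alpha)+M(\sigma m_j)^{1/3}$ with probability at least $\frac12(1-D_-(M))$. If all these events occur, then $X_N^t\ge(1-o(1))MJ^{2/3}\ge x$. Hence
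\[
\liminf_{N\to\infty}x^{-3/2}\log\Pb(X_N^t\ge x)\ge(1+\varepsilon)M^{-3/2}\log\frac{1-D_-(M)}2 .
\]
As $M\to\infty$ we have $1-D_-(M)\sim\frac12\int_M^\infty\mathrm{Ai}$. So the right side tends to $-\frac23(1+\varepsilon)$. Let $\varepsilon\to0$.

\subsection{The two-parameter model}
From the Gamma density, $\Pb(\rho\log\omega\ge x)\sim e^{-(\tbeta+\ttt)x}$. By Proposition \ref{prop:shift}, for $\varepsilon\in(0,1)$,
\[
\Pb(X_N^{t,\beta}\ge x)\le\Pb\big(\rho\log\omega\ge(1-\varepsilon)x\big)+\Pb(X_N^t\ge\varepsilon x),
\]
and the last term is negligible. Conversely, $\cZ_N^{t,\beta}\ge\omega Z'$, where $Z'$ is as in the proof of Proposition \ref{prop:shift} and is independent of $\omega$. The variable $Z'$ stochastically dominates $\widehat Z_{(\alpha,\alpha)}$, whose scaled logarithm converges in law to $\G_0$ by Proposition \ref{prop:conv}. Hence $\Pb(X_N^{t,\beta}\ge x)\ge c\,\Pb(\rho\log\omega\ge x)$. This proves the second part of \eqref{eq:upper}. \qed

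\end{document}
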